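# The Deterministic Authentication Capacity of Channels with Causal Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In keyless authentication over an arbitrarily varying channel, the receiver must decode when no adversary is present, and must not accept a wrong message when one is. Bakshi, Prabhakaran, Dey and Kosut recently studied this problem for causal adversaries. They left open the value of the deterministic-code capacity when it is positive.

We show that for every finite channel this capacity is either zero or the Shannon capacity of the undisturbed channel, with or without feedback. We also show that the criterion previously stated for positivity is sufficient but not necessary. We give exact criteria for all channels when the adversary sees past inputs, and for a broad class of channels when he sees only past outputs. Finally, we give a single-letter capacity formula for every channel with a cost-constrained adversary who also sees the current input.

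## 1 Introduction

A receiver facing a malicious channel can try to correct the adversary's changes, or can settle for noticing them. The second goal is *authentication*. The receiver may reject a transmission when the adversary is active, so authentication is often possible when error correction is not.

What can be achieved depends on the adversary's knowledge. An *oblivious* adversary sees nothing of the transmission, and an *omniscient* one sees the whole codeword in advance. A *causal* adversary learns about the transmission as it proceeds. The usual defense against him is a stochastic encoder, whose later coin tosses he cannot predict. A deterministic encoder seems to lack this defense, because an adversary who has decoded the message knows the rest of the codeword.

We study deterministic encoders. Alice sends a uniformly distributed message to Bob over a channel $W(y|x,s)$ whose state $s$ is chosen by an adversary, Calvin. A distinguished state $s_0$ represents his absence. Alice and Bob share no key. We consider three versions of Calvin, according to what he knows when choosing the state at time $t$.

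- The *output* adversary knows the past states and outputs. This is the model of [2].
- The *delayed* adversary also knows the past inputs.
- The *online* adversary also knows the current input.

The corresponding deterministic-code capacities satisfy $C_{\rm on}\le C_{\rm del}\le C_{\rm out}\le C$, where $C$ is the Shannon capacity in state $s_0$.

### 1.1 Our Results

Write $W_{x,s}=W(\cdot|x,s)$ and $W_x=W_{x,s_0}$. For a distribution $Q$ on states, let $W_{x,Q}=\sum_sQ(s)W_{x,s}$. Following [1, 2, 3], the channel is

- *I-overwritable* if for all inputs $x,x'$ some $Q$ satisfies $W_{x,Q}=W_{x'}$;
- *distribution-overwritable* if for every input distribution $P$ and input $x'$ some $Q$ satisfies $\sum_xP(x)W_{x,Q}=W_{x'}$.

Our first theorem answers the question of [2].

**Theorem 1.1.** *For every finite channel, with or without feedback to Alice, each of $C_{\rm out},C_{\rm del},C_{\rm on}$ equals $0$ or $C$. If the channel is not I-overwritable, all three equal $C$.*

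It remains to decide which value occurs for I-overwritable channels. Let $Y(x)$ be the support of $W_x$. Let $\mathcal S(x)$ be the set of states $s$ such that $Q(s)>0$ for some $Q$ with $W_{x,Q}=W_x$. These are the states Calvin can use invisibly while Alice sends $x$. They include $s_0$.

- A pair of inputs $(a,b)$ is *indelible* if $W_{b,s}(Y(a))=0$ for all $s\in\mathcal S(a)$.
- A pair $(a,b)$ is *quiet* if $Y(b)\not\subseteq Y(a)$ and, for all $s\in\mathcal S(a)$ and $y\in Y(a)$, $W_{b,s}(y)>0$ implies $W_{a,s}(y)>0$.
- The channel is *regular* if $W_{x,s}(y)>0$ for all $x$, all $s\in\mathcal S(x)$ and all $y\in Y(x)$.

A channel is regular, for example, if it is deterministic in state $s_0$, if $\mathcal S(x)=\{s_0\}$ for every $x$, or if all its transition probabilities are positive.

**Theorem 1.2.** *Let the channel be I-overwritable. The following hold with or without feedback.*

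*(a) $C_{\rm on}=0$.*

*(b) $C_{\rm del}=C$ if there is an indelible pair, and $C_{\rm del}=0$ otherwise.*

*(c) $C_{\rm out}=0$ if the channel is distribution-overwritable or all the sets $Y(x)$ coincide. $C_{\rm out}=C$ if the channel is not distribution-overwritable and has a quiet pair. Every regular channel falls under one of these two cases.*

Now give state $s$ a cost $c(s)\ge0$, with $c(s_0)=0$, and limit Calvin to total cost $n\Lambda$ in $n$ channel uses. Define
$$\lambda(x,x')=\min\Big\{\sum_sQ(s)c(s):\ W_{x,Q}=W_{x'}\Big\},$$
$$\Lambda^*=\max_P\sum_{x,x'}P(x)P(x')\lambda(x,x'),\qquad \Lambda_{\max}=\max_{x,x'}\lambda(x,x').$$
We use the conventions $\min\emptyset=\infty$, $0\cdot\infty=0$, $\Lambda/\infty=0$ and $\Lambda/0=\infty$.

**Theorem 1.3.** *For every finite channel and every $\Lambda>0$, the deterministic authentication capacity against a cost-constrained online adversary is*
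$$C\Big(1-\frac{\Lambda}{\Lambda^*}\Big)^+\ \text{ without feedback},\qquad C\Big(1-\frac{\Lambda}{\Lambda_{\max}}\Big)^+\ \text{ with feedback}.$$

One question remains. For irregular channels outside Theorem 1.2(c), we prove that $C_{\rm out}\in\{0,C\}$ but do not decide which value holds.

### 1.2 Previous Work

Kosut and Kliewer [9] determined the authentication capacity against an oblivious adversary. Beemer et al. [3] and Bakshi and Kosut [1] studied adversaries with a noncausal, possibly noisy, view of the codeword.

The closest work is that of Bakshi, Prabhakaran, Dey and Kosut [2], on the output adversary. For stochastic codes they obtain capacity $C$ whenever the channel is not distribution-overwritable. For deterministic codes they achieve a positive rate below $C$ whenever the channel is not I-overwritable, and they pose the exact capacity as an open problem.

The arXiv version of [2] also states that $C_{\rm out}=0$ for every I-overwritable channel. This is false: the noiseless bit-flip channel is I-overwritable and has $C_{\rm out}=1$. Appendix C locates the step that fails. Their wait-and-overwrite attack does work when the sets $Y(x)$ coincide, and we use it in that case.

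Several of our tools have precedents.

- Chen, Jaggi and Langberg [5] correct online errors by checking a decoded prefix against randomness first used in the suffix. We use the same independence, with the randomness taken from the message.
- Repeated hashing down to a short authenticated string was used in interactive protocols by Gemmell and Naor [8] and by Naor, Segev and Smith [11].
- Attacks that wait and then push toward a plausible codeword appear in [6, 10].
- Pulses that are hard to cancel underlie the integrity codes of Čagalj et al. [4].
- Our feedback scheme ends with a confirmation phase, as in Yamamoto and Itoh [13].

### 1.3 Proof Technique

#### 1.3.1 Converse

In each attack Calvin makes the output look like an undisturbed transmission of another message. An online adversary can do this directly, and waits only to save cost. The other adversaries generally need to learn the message while Bob is still in doubt.

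For the delayed adversary we arrange the messages in a tree according to their input prefixes. We show that a constant fraction of them split off alone at a node with at most one non-singleton child. If no pair is indelible, Calvin can hide such a split from Bob with constant probability, while observing it himself.

#### 1.3.2 Achievability

Alice holds back a small part of her message and uses it as hash keys. Each key is first used after Calvin has finished acting on the block it protects. The keys are message bits, so they too must be authenticated. Iterating leaves a string of constant length.

That string can be protected by any code with small enough error, however low its rate. This gives the dichotomy. For I-overwritable channels we build such codes by encoding the message in the *time* of a pulse. Calvin then learns the message no earlier than Bob does.

### 1.4 Structure

Section 2 defines the model and the code, and Section 3 outlines the analysis. Appendix A proves the converses. Appendix B proves achievability and assembles the theorems. Appendix C gives examples.

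## 2 Model

**Channel model.** The alphabets $\mathcal X,\mathcal S,\mathcal Y$ are finite, and logarithms are binary. Given the past and $(X_t,S_t)$, the output $Y_t$ has law $W_{X_t,S_t}$.

The message $M$ is uniform on $[N]$. Alice sends $X_t=f_t(M)$, or $X_t=f_t(M,Y^{t-1})$ if she has feedback. Bob outputs $\phi(Y^n)\in[N]\cup\{\bot\}$, where $\bot$ means rejection. Write $\mathbb P_0$ for probability when all states equal $s_0$. As in [2], the error is $\varepsilon=e_0+e_1$, where
$$e_0=\mathbb P_0[\phi\ne M],\qquad e_1=\sup\mathbb P[\phi\notin\{M,\bot\}].$$
The supremum is over Calvin's strategies, and we call the event in $e_1$ a *forgery*. A rate $R$ is achievable if there are codes with $N\ge2^{nR}$ and $\varepsilon\to0$. The capacity is the supremum of the achievable rates.

**Adversarial behavior.** Calvin knows the code and has one of the three views listed in Section 1. He may toss private coins. By averaging, this does not increase $e_1$. A cost constraint, when present, must hold with probability one.

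**Definition 2.1.** An *$\eta$-seed* is a code with $N\ge2$ and $\varepsilon\le\eta$.

**Definition 2.2.** An *$(L,\delta)$-seal* is a deterministic code for pairs $(B,d)\in\{0,1\}^L\times[D]$, for some $D\ge1$, with the following property. For every fixed $B$, which Calvin may know, and for uniform $d$, we have $e_0+e_1\le\delta$.

Both notions refer to a fixed type of adversary and a fixed feedback option.

**Encoder.** Fix $0<R'<C$, an $(L,\delta)$-seal with $L\ge64$, and an integer $\ell_0>L$. Put
$$r_i=\lceil2\log\ell_i\rceil,\qquad \ell_{i+1}=2r_i,$$
and let $k$ be the first index with $\ell_k\le L$. For $i<k$ we have $\ell_{i+1}\le4\log\ell_i+2\le\ell_i/2$. Hence
$$\sum_{i<k}1/\ell_i\le2/L.\tag{1}$$

The message is a uniform tuple $(B_0,K_1,\dots,K_k,d)$, with $B_0\in\{0,1\}^{\ell_0}$, $K_{i+1}\in\mathbb F_{2^{r_i}}$ and $d\in[D]$. Let $h_K(B)$ be the value at $K$ of the polynomial whose coefficients are the bits of $B$. Define
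$$B_{i+1}=\big(K_{i+1},\,h_{K_{i+1}}(B_i)\big)\in\{0,1\}^{\ell_{i+1}}.$$
Alice sends $B_0,\dots,B_{k-1}$ in that order, using for $B_i$ an ordinary channel code of length $\lceil\ell_i/R'\rceil$. She then pads $B_k$ to $L$ bits and sends it, together with $d$, using the seal. The part before the seal has length
$$\ell_0/R'+O(\log\ell_0).\tag{2}$$

**Decoding process.** Bob decodes each block from its own outputs, obtaining $\hat B_0,\dots,\hat B_{k-1}$ and $(\hat B_k,\hat d)$. He rejects if the seal is rejected, or if some $\hat B_{i+1}$ is not of the form $(\hat K_{i+1},h_{\hat K_{i+1}}(\hat B_i))$. Otherwise he outputs $(\hat B_0,\hat K_1,\dots,\hat K_k,\hat d)$.

## 3 Code Analysis

**From seeds to capacity.** Claim B.3 shows that the code above has error at most $\delta+4/L$. Claim B.4 turns arbitrarily good seeds into seals whose length does not depend on $\ell_0$. Positive capacity supplies such seeds, so positive capacity implies capacity $C$.

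**Existence of seeds.** In our pulse codes Alice sends $a$ almost all the time. Bob monitors a statistic that forces Calvin to use states in $\mathcal S(a)$ at almost all times. If $(a,b)$ is indelible, these states cannot cancel a pulse $b$ (Claim B.5). If $(a,b)$ is only quiet, they may cancel it, but Calvin then learns little about when it occurred. A second phase exploits his uncertainty (Claim B.6).

**Cost constraints.** Here the seal occupies a constant fraction of the block, chosen so that Calvin cannot afford to overwrite it (Claim B.7).

We use two classical facts about the channel $x\mapsto W_x$; see [7, 12].

- **(F1)** At every rate below $C$ there are deterministic codes whose maximal error probability decays exponentially in the block length.
- **(F2)** At every rate above $C$ the average probability of correct decoding tends to zero, even with feedback.

In particular, (F2) bounds all our capacities by $C$.

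## Appendix A: Converse

Claim A.1 treats the online adversary, Claim A.2 the delayed adversary, and Claims A.3 and A.4 the output adversary. Throughout, $N\ge2$. We write encoders in feedback form, which includes encoders without feedback. To *overwrite $x$ by $x'$* means to draw the state from a distribution $Q$ with $W_{x,Q}=W_{x'}$.

### A.1 The online adversary

**Claim A.1.** *No rate above the value in Theorem 1.3 is achievable.*

*Proof.* Let $\Lambda^\circ$ be $\Lambda^*$ without feedback and $\Lambda_{\max}$ with feedback. By (F2) we may assume $\Lambda^\circ<\infty$, so every $\lambda(x,x')$ is finite. Let $R>C(1-\Lambda/\Lambda^\circ)^+$. Choose $\alpha\in[0,1)$ with
$$\alpha C<R,\qquad(1-\alpha)\Lambda^\circ<\Lambda.$$

Calvin uses $s_0$ for the first $t=\lceil\alpha n\rceil$ steps. He then draws $M'$ from the posterior of $M$ given $Y^t$, so that $M$ and $M'$ are conditionally i.i.d. given $Y^t$. At each time $i>t$ he overwrites $X_i$ by $f_i(M',Y^{i-1})$ at minimum expected cost.

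Ignore the budget for now. The pair $(M',Y^n)$ has the law of $(M,Y^n)$ under $\mathbb P_0$, so $\phi=M'$ with probability $1-e_0$. Also $\mathbb P[M'=M]=o(1)$. For $\alpha>0$ this follows from (F2), since $M'$ is a guess of $M$ based on $t$ outputs. For $\alpha=0$ the probability is $1/N$.

Each step after $t$ has expected cost at most $\Lambda^\circ$. With feedback this is immediate. Without feedback it holds because $f_i(M)$ and $f_i(M')$ are conditionally i.i.d. given $Y^t$. By Markov's inequality, the total cost exceeds $n\Lambda$ with probability at most $(1-\alpha)\Lambda^\circ/\Lambda$.

Calvin abandons the attack, and uses $s_0$ from then on, if the next state would exceed his budget. This gives
$$e_0+e_1\ge1-(1-\alpha)\Lambda^\circ/\Lambda-o(1),$$
which is bounded away from zero. ∎

### A.2 The delayed adversary

**Claim A.2.** *If the channel is I-overwritable and has no indelible pair, then against the delayed adversary $\varepsilon$ is at least a positive constant depending only on $W$.*

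*Proof.* For each input $a$, averaging gives a distribution $Q_a$ with support $\mathcal S(a)$ and $W_{a,Q_a}=W_a$. Since no pair is indelible, there are $\rho>0$ and outputs $y_{ab}$ such that, for all $a,b$,
$$W_a(y_{ab})\ge\rho,\qquad W_{b,Q_a}(y_{ab})\ge\rho.\tag{3}$$

*The message tree.* Draw independent variables $\omega_t(x)\sim W_x$ for all $t$ and $x$. Run the code on every message, using the outputs $Y_t=\omega_t(X_t)$. Let $F$ be the number of messages that are not decoded correctly. Then $\mathbb EF=Ne_0$.

Messages with the same first $t$ inputs have the same first $t$ outputs. These classes, for $0\le t\le n$, are the nodes of a tree. We identify a node with its history $(x^t,y^t)$. The history alone determines the messages in the node and their partition into children according to the next input.

Fix orderings of inputs and messages. The *main child* of a node is its first child of largest size. A node is *branching* if it has at least two children. A branching node is *thin* if all its non-main children are singletons. Let $\tau$ be the number of thin nodes, and let $q=|\mathcal X|$.

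Each leaf contains at most one correctly decoded message. Hence there are at least $N-F$ leaves, and at most $F$ leaves have size at least two. In particular there are at least $(N-F-1)/q$ branching nodes.

Consider the subtree of nodes of size at least two. Each of its terminal nodes is thin or is a leaf of the full tree, so it has at most $\tau+F$ terminal nodes. Every branching node that is not thin also branches in this subtree, so there are at most $\tau+F-1$ such nodes. Thus $(N-F-1)/q\le2\tau+F-1$, which gives
$$\tau\ge\frac N{2q}-F.\tag{4}$$

*Targets and decoys.* Let $v$ be a thin node. Its *target* $m(v)$ is the message in its first non-main child.

To define its *decoy*, walk down from its main child. At the first branching node met, which may be that child itself, take the first non-main child. At every other node take the main child. The decoy $m'(v)$ is the first message in the leaf reached. It differs from $m(v)$.

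A leaf is reached from at most two thin nodes. If the walk meets no branching node, then $v$ is the last branching node above the leaf. Otherwise, let $u$ be the last node at which the path to the leaf takes a non-main child. Then $v$ is the last branching node strictly above $u$. It follows that at most $2F$ thin nodes have a decoy that is not decoded correctly.

*The attack.* Before time $t$, Calvin knows the current node $v=(X^{t-1},Y^{t-1})$. If it is not thin, he uses $s_0$. If it is thin, let $a$ and $b$ be the next inputs of its main child and of its target. He draws the state from $Q_a$.

If he then observes $X_t=b$ and $Y_t=y_{ab}$, he knows that $M=m(v)$. In this case he replaces $b$ by $a$ in the history and follows the decoy walk for the rest of the block, overwriting each true input by the next input of the walk. He can do this causally, because each step of the walk is determined by the history so far.

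*Success probability.* Fix a thin history $v$. On the way to $v$, message $m(v)$ takes the main child at every earlier thin node, since its class still has size at least two. Its outputs before time $t$ therefore have their undisturbed law. The probability that $M=m(v)$ and the attack reaches $v$ is thus $\mathbb P_\omega[v\text{ is a node}]/N$.

By (3), the next output is $y_{ab}$ with probability at least $\rho$. After that, the walk and its outputs have the same law as in the random tree, conditioned on $v$ being a node and on $\omega_t(a)=y_{ab}$. If Bob outputs $m'(v)$, there is a forgery. These events are disjoint for different $v$, so
$$e_1\ge\frac\rho N\,\mathbb E\,\#\{v\text{ thin}:\ \omega_t(a)=y_{ab},\ m'(v)\text{ is decoded correctly}\},$$
where $t,a,b$ depend on $v$.

The variable $\omega_t(a)$ is independent of the event that $v$ is a node. Using (3), (4) and the bound on decoys,
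$$e_1\ge\frac\rho N\big(\rho\,\mathbb E\tau-2\,\mathbb EF\big)\ge\frac{\rho^2}{2q}-3e_0.$$
Hence $\varepsilon\ge\rho^2/(6q)$. ∎

### A.3 The output adversary

**Claim A.3.** *If the channel is distribution-overwritable, then $\varepsilon\ge1/2$ against the output adversary.*

*Proof.* Calvin draws an independent uniform message $M'$. At time $t$ he computes the law $P_t$ of $X_t$ given $(M',S^{t-1},Y^{t-1})$. He draws $S_t$ from a distribution $Q$ satisfying
$$\sum_xP_t(x)W_{x,Q}=W_{f_t(M',Y^{t-1})}.$$
Then $(M',Y^n)$ has the undisturbed law of $(M,Y^n)$. Therefore $e_1\ge1-e_0-1/N$. ∎

The next claim uses the wait-and-overwrite attack of [2].

**Claim A.4.** *If the channel is I-overwritable and all sets $Y(x)$ coincide, then against the output adversary $\varepsilon$ is at least a positive constant depending only on $W$.*

*Proof.* Let $\kappa\ge1$ be the largest ratio $W_x(y)/W_{x'}(y)$ on the common support. Under $\mathbb P_0$, one output multiplies the posterior of a message by at most $\kappa$.

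Let $T\in\{0,\dots,n\}$ be the first time at which some message $m^*$ has posterior at least $1/(2\kappa)$, and put $T=\infty$ if there is none. At time $T$ the posterior of $m^*$ is at most $1/2$. This follows from the one-step bound if $T>0$, and from $N\ge2$ if $T=0$. When $T=\infty$, Bob's conditional error probability is at least $1/2$. Hence $\mathbb P_0[T=\infty]\le2e_0$, and
$$\mathbb P_0[T\le n,\ M\ne m^*,\ \phi=M]\ge\tfrac12(1-2e_0)-e_0.$$

Calvin uses $s_0$ through time $T$ and then draws $M'$ from the posterior. From then on he assumes that the message is $m^*$, and overwrites its inputs by those of $M'$. Given $Y^T$, his assumption is right with probability at least $1/(2\kappa)$, independently of $M'$. When it is right, the remaining outputs are distributed as in an undisturbed transmission of $M'$. Thus
$$e_1\ge\frac1{2\kappa}\Big(\frac12-2e_0\Big),$$
and $\varepsilon\ge1/(4\kappa)$. ∎

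## Appendix B: Achievability

Lemmas B.1 and B.2 provide two statistical tests. Claims B.3 and B.4 pass from seeds to rate $C$. Claims B.5 and B.6 construct seeds, and Claim B.7 handles costs. We write $\|g\|=\max_y|g(y)|$.

### B.1 Preliminaries

**Lemma B.1.** *For each input $a$ there is a function $g:\mathcal Y\to\mathbb R$ with the following properties. In a block of length $n$, say that an alarm occurs at time $t$ if $\sum_{i\le t}g(Y_i)>n^{2/3}$. Let $T$ be the first alarm time, or $n$ if there is none.*

*(i) If every input is $a$, then under every strategy of Calvin,*
$$\mathbb E\,\#\{t\le T:S_t\notin\mathcal S(a)\}\le n^{2/3}+\|g\|.$$

*(ii) Fix $w$. If Calvin is absent and the input is a fixed word with at most $w$ symbols other than $a$, then the probability of an alarm tends to zero as $n\to\infty$, uniformly over such words.*

*Proof.* Consider the smallest face of the polytope $\operatorname{conv}\{W_{a,s}:s\in\mathcal S\}$ that contains $W_a$. Any convex representation of $W_a$ uses only points in this face. Since $W_a$ lies in the relative interior of the face, some representation gives positive weight to every $W_{a,s}$ in it. So $W_{a,s}$ lies in the face exactly when $s\in\mathcal S(a)$.

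Every face of a polytope is exposed, and an affine function of a probability vector is an expectation. After scaling, we obtain $g$ whose mean under $W_{a,s}$ is zero for $s\in\mathcal S(a)$ and at least one otherwise. If the face is the whole polytope, take $g=0$.

For (i), the event $\{t\le T\}$ is determined by $Y^{t-1}$. The expected count is therefore at most $\mathbb E\sum_{t\le T}g(Y_t)$, and this sum never exceeds $n^{2/3}+\|g\|$.

For (ii), the positions with input $a$ contribute independent bounded terms of mean zero. The others contribute at most $w\|g\|$. Kolmogorov's inequality bounds the alarm probability by $O(n^{-1/3})$. ∎

For $\gamma>0$, say that a set of positions *looks like $x'$* if the empirical distribution of its outputs is within $\ell_1$-distance $\gamma$ of $W_{x'}$. Put
$$\lambda_\gamma(x,x')=\min\Big\{\sum_sQ(s)c(s):\ \|W_{x,Q}-W_{x'}\|_1\le2\gamma\Big\}.$$
By compactness, $\lambda_\gamma(x,x')\uparrow\lambda(x,x')$ as $\gamma\downarrow0$, including when the limit is infinite.

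**Lemma B.2.** *Suppose Alice sends $x$ on a fixed set $I$ of positions. Outside an event of probability $o(1)$ as $|I|\to\infty$, uniformly over strategies, the following holds for every $x'$. If $I$ looks like $x'$, then $\lambda_\gamma(x,x')$ is finite and Calvin spends at least $|I|\lambda_\gamma(x,x')$ on $I$.*

*Proof.* Let $\hat Q$ be the empirical distribution of the states on $I$. For each $y$, the terms $\mathbf 1[Y_t=y]-W_{x,S_t}(y)$, for $t\in I$, are bounded martingale differences. By Azuma's inequality, the empirical output distribution is within $\gamma$ of $W_{x,\hat Q}$ with probability $1-o(1)$. If $I$ also looks like $x'$, then $\hat Q$ is feasible in the definition of $\lambda_\gamma(x,x')$. ∎

### B.2 From seeds to capacity

**Claim B.3.** *If $L$ is large enough in terms of $W$ and $R'$, the code of Section 2 can be chosen with $\varepsilon\le\delta+4/L$.*

*Proof.* By (F1), the ordinary code for $B_i$ can be chosen with maximal error at most $1/\ell_i$. By (1), these blocks contribute at most $2/L$ to $e_0$.

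Condition on $B_0$, on the keys, and on everything that happens before the seal. Then $B_k$ is fixed and $d$ is still uniform. Calvin's remaining strategy is admissible against the seal. So the seal contributes at most $\delta$ to $e_0+e_1$.

It remains to bound forgeries in which the seal is decoded correctly. In such a forgery $\hat B_i\ne B_i$ for some $i<k$. Take the largest such $i$. Then $\hat B_{i+1}=B_{i+1}$, so acceptance implies
$$\hat B_i\ne B_i,\qquad h_{K_{i+1}}(\hat B_i)=h_{K_{i+1}}(B_i).\tag{5}$$

Now fix $i$. No input up to the end of block $i$ depends on $K_{i+1}$. Since Calvin is causal, $K_{i+1}$ is uniform and independent of $(B_i,\hat B_i)$. A nonzero polynomial of degree less than $\ell_i$ has fewer than $\ell_i$ roots, so (5) has probability at most $\ell_i2^{-r_i}\le1/\ell_i$. Summing over $i$ contributes at most $2/L$. ∎

**Claim B.4.** *Fix an adversary type and a feedback option, with no cost constraint. If $\eta$-seeds exist for every $\eta>0$, then the capacity is $C$.*

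*Proof.* We may assume $C>0$. Fix $L$ and $\delta$. Send $L$ independent messages by successive copies of an $\eta$-seed, rejecting if any copy is rejected. Given the past, the message of each copy is uniform. The combined code therefore has $N\ge2^L$ messages and error at most $L\eta$.

Put $D=\lfloor N/2^L\rfloor\ge N/2^{L+1}$, and identify $\{0,1\}^L\times[D]$ with a subset of these messages. Treat outputs outside this subset as rejections.

Fix $B$ and a strategy for Calvin. The average of either error probability over the $D$ messages $(B,d)$ is at most $N/D$ times its average over all messages. So this is an $(L,\delta)$-seal once $2^{L+1}L\eta\le\delta$.

Now let $0<R<R'<C$ and $\ell_0=\lceil nR\rceil$. The length of the seal does not depend on $n$. By (2), the code of Section 2 fits in $n$ channel uses for large $n$, and Bob ignores any unused positions. Its rate is at least $R$. Its error is at most $\delta+4/L$, which can be made arbitrarily small. ∎

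### B.3 Pulse codes

**Claim B.5.** *If $(a,b)$ is indelible, then $\eta$-seeds without feedback exist against the delayed adversary for every $\eta>0$.*

*Proof.* Use $n$ messages. Message $j$ sends $b$ at time $j$ and $a$ elsewhere. Bob outputs $j$ if the test of Lemma B.1 raises no alarm and $j$ is the only time with an output outside $Y(a)$. Otherwise he rejects. Since $W_b(Y(a))=0$, Lemma B.1(ii) gives $e_0\to0$.

Suppose the message is $j$. A forgery requires that there is no alarm before time $j$ and that $Y_j\in Y(a)$. By indelibility, the latter requires $S_j\notin\mathcal S(a)$.

Calvin chooses $S_j$ before seeing $X_j$. Hence $(S^j,Y^{j-1})$ has the same law as when every input is $a$. Write $\mathbb P_a$ for that experiment. By Lemma B.1(i),
$$\mathbb P[\text{forgery}]\le\frac1n\sum_{j=1}^n\mathbb P_a[j\le T,\ S_j\notin\mathcal S(a)]\le\frac{n^{2/3}+\|g\|}{n}.$$
This tends to zero uniformly over strategies. ∎

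**Claim B.6.** *If the channel is not distribution-overwritable and $(a,b)$ is quiet, then $\eta$-seeds without feedback exist against the output adversary for every $\eta>0$.*

*Proof.* As in [1, 2], we test a fixed input against a random one. There are $P$ and $x'$ such that $W_{x'}$ lies outside the convex hull of the distributions $\sum_xP(x)W_{x,s}$. Strict separation and scaling give a function $g'$ with
$$\sum_yW_{x'}(y)g'(y)=0,\qquad\sum_{x,y}P(x)W_{x,s}(y)g'(y)\le-1\quad\text{for all }s.\tag{6}$$
Strict separation survives a small change in $P$, so we may take $P$ rational. Write $P$ as the law of $\xi(u)$, where $u$ is uniform on a finite set $U$.

*The code.* Choose integers $w,H,m$, and let $N$ be a multiple of $H|U|^{Hm}$. Assign to each message $j\in[N]$ a label $z_j\in[H]$ and a string $u_j\in U^{Hm}$, using every pair equally often.

The first phase consists of $N$ windows of length $w$. Message $j$ sends $b$ throughout window $j$ and $a$ elsewhere.

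The second phase consists of $H$ blocks of length $m$. Message $j$ sends $x'$ throughout block $z_j$. At every other position it sends $\xi$ of the corresponding entry of $u_j$. A block *passes* if the average of $g'$ over its outputs is at least $-1/2$.

Bob outputs $j$ if all three conditions below hold, and rejects if there is no such $j$.

1. The test of Lemma B.1 raises no alarm in the first phase.
2. Window $j$ is the only window with an output outside $Y(a)$.
3. Block $z_j$ passes.

Put $\theta_m=\exp(-m/(32\|g'\|^2))$. By (6), Azuma's inequality and Lemma B.1(ii),
$$e_0\le W_b(Y(a))^w+\theta_m+o(1)\qquad(N\to\infty).\tag{7}$$
Here $W_b(Y(a))<1$, because the pair is quiet.

*A reference experiment.* Fix Calvin's strategy. In the reference experiment, Alice sends $a$ throughout the first phase and sends the second phase as usual. The first phase is then independent of $M$.

By quietness there is $\kappa\ge1$ such that $W_{b,s}(y)\le\kappa W_{a,s}(y)$ for all $s\in\mathcal S(a)$ and $y\in Y(a)$. Fix a message $j$. Call a full or partial sequence of states and outputs *tame* if every completed step in window $j$ has its state in $\mathcal S(a)$ and its output in $Y(a)$. Calvin's choices depend only on past states and outputs. So, given $M=j$, a tame sequence is at most $\kappa^w$ times as likely in the real experiment as in the reference experiment.

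In a forgery there is no alarm, and all outputs in window $M$ lie in $Y(a)$. We distinguish two cases.

*Case 1: some state in window $M$ lies outside $\mathcal S(a)$.* Cut the sequence just after the first such state is chosen, before its output. The cut sequences are tame and describe disjoint events. Each implies that window $M$ contains a time $t\le T$ with $S_t\notin\mathcal S(a)$. By independence and Lemma B.1(i), this has reference probability at most $((Nw)^{2/3}+\|g\|)/N$.

*Case 2: all states in window $M$ lie in $\mathcal S(a)$.* The whole sequence is tame, so it suffices to bound the reference probability that Bob accepts. The first phase determines at most one candidate $j$, independently of $M$. The probability that $z_M=z_j$ is $1/H$.

Condition on the first phase and on a value $z_M\ne z_j$. The string $u_M$ is still uniform. Each input in block $z_j$ therefore has law $P$, independently of the past and of the current state. By (6) and Azuma's inequality, that block passes with probability at most $\theta_m$.

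Combining the cases gives
$$e_1\le\kappa^w\left(\frac{(Nw)^{2/3}+\|g\|}{N}+\frac1H+\theta_m\right).\tag{8}$$
Choose $w$ large, then $H$ and $m$, and finally $N$. This makes both (7) and (8) arbitrarily small. ∎

### B.4 Cost constraints

**Claim B.7.** *Every positive rate below the value in Theorem 1.3 is achievable.*

*Proof.* First suppose there is no feedback. Choose $\beta\in(0,1)$ with $\beta\Lambda^*>\Lambda$ and $R<(1-\beta)C$. Choose $P$ and $\gamma>0$ with
$$\beta\sum_{x,x'}P(x)P(x')\lambda_\gamma(x,x')>\Lambda.\tag{9}$$

Fix $L$. We build a seal with $D=1$ and length at most $\beta n$. For each function $v:\{0,1\}^L\to\operatorname{supp}P$, reserve a separate set $I_v$ of
$$\Big\lfloor\beta n\prod_BP(v(B))\Big\rfloor$$
positions. To send $B$, Alice sends $v(B)$ on $I_v$ for every $v$. Bob outputs $B'$ if it is the unique string such that every $I_v$ looks like $v(B')$. Otherwise he rejects.

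Suppose $B$ is sent and some $B'\ne B$ passes all these tests. Outside the exceptional events of Lemma B.2, Calvin has spent at least
$$\sum_v|I_v|\,\lambda_\gamma(v(B),v(B'))=(\beta-o(1))\,n\sum_{x,x'}P(x)P(x')\lambda_\gamma(x,x').$$
By (9), this exceeds his budget for large $n$. So a wrong string passes with probability $o(1)$ under every admissible strategy, including the one that always uses $s_0$. In Calvin's absence, $B$ itself passes with probability $1-o(1)$.

This is an $(L,o(1))$-seal against strategies of cost at most $n\Lambda$. Apply Claim B.3 with $\ell_0=\lceil nR\rceil$ and $R/(1-\beta)<R'<C$. By (2) the code fits in $n$ channel uses, and its error is at most $4/L+o(1)$. Since $L$ is arbitrarily large, $R$ is achievable.

With feedback, choose $\beta\in(0,1)$ with $\beta\Lambda_{\max}>\Lambda$ and $R<(1-\beta)C$. Choose $x,x'$ and $\gamma>0$ with $\beta\lambda_\gamma(x,x')>\Lambda$. Alice sends her message by an ordinary code in the first $n-\lceil\beta n\rceil$ positions, and learns Bob's estimate through the feedback. In the remaining positions she sends $x'$ if the estimate is right, and $x$ otherwise. Bob accepts his estimate exactly when these positions look like $x'$.

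By (F1) and the law of large numbers, $e_0\to0$. By Lemma B.2, applied conditionally on a wrong estimate, $e_1\to0$. ∎

### B.5 Summary

*Proof of Theorem 1.3.* Combine Claims A.1 and B.7. ∎

*Proof of Theorem 1.1.* If a capacity is positive, codes of positive rate provide $\eta$-seeds for every $\eta>0$. Claim B.4 then shows that the capacity is $C$.

If the channel is not I-overwritable, apply Theorem 1.3 with $c\equiv0$ and $\Lambda=1$. The cost constraint is vacuous and $\Lambda^*=\Lambda_{\max}=\infty$. Thus $C_{\rm on}=C$, and the other two capacities lie between $C_{\rm on}$ and $C$. ∎

*Proof of Theorem 1.2.* For (a), apply Theorem 1.3 with $c\equiv0$. Now $\Lambda^*=\Lambda_{\max}=0$.

Part (b) follows from Claims A.2, B.4 and B.5.

The first two assertions of (c) follow from Claims A.3, A.4, B.4 and B.6. For the last, suppose the sets $Y(x)$ do not all coincide. Then $Y(b)\not\subseteq Y(a)$ for some $a,b$, and in a regular channel this pair is quiet. ∎

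## Appendix C: Discussion of Special Cases

### C.1 Unrestricted bit flips

Let $X,S\in\{0,1\}$ and $s_0=0$, and pass $X\oplus S$ through a memoryless channel. Each channel in the table is I-overwritable. Each is regular, since $\mathcal S(x)=\{0\}$. None is distribution-overwritable, as a uniform input shows. Theorem 1.2 gives:

| Channel after the flip | $C_{\rm on}$ | $C_{\rm del}$ | $C_{\rm out}$ |
|---|---|---|---|
| Noiseless | $0$ | $1$ | $1$ |
| Erasure probability $0<p<1$ | $0$ | $0$ | $1-p$ |
| Crossover probability $0<p<1/2$ | $0$ | $0$ | $0$ |

Thus the three adversary models are distinct. The first two rows contradict the statement in [2] that I-overwritability forces $C_{\rm out}=0$.

The step that fails is the stopping-time lemma of [2]. It asserts that when the collision probability of the posterior first exceeds a small constant $\gamma$, it is at most $1/2$ with probability at least $3/4$. Take the code of Claim B.5 on the noiseless channel. Until the pulse appears, the posterior at time $t$ is uniform on $n-t$ messages. At the pulse it becomes a point mass. So, with probability $1-O(1/(\gamma n))$, the collision probability first crosses $\gamma$ by jumping to $1$.

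### C.2 Detecting online symbol errors

Let $Y=X+S\pmod q$, with $c(s)=\mathbf 1[s\ne0]$ and $\Lambda=p>0$. Then $\lambda(x,x')=\mathbf 1[x\ne x']$, so $\Lambda^*=(q-1)/q$ and $\Lambda_{\max}=1$. By Theorem 1.3, the deterministic capacity for detecting $pn$ online symbol errors is
$$\Big(1-\frac{qp}{q-1}\Big)^+\log q$$
without feedback, and $(1-p)^+\log q$ with feedback.
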